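\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill \ \rule{0.5em}{0.5em}}

\title{A short proof of the Tait--Timmons theorem on 3-partite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\textup{ex}_{\chi \leq 3}(n,F)$ denote the largest size of a 3-partite
graph of order $n$ containing no copy of $F$. Tait and Timmons proved that
\[
\textup{ex}_{\chi \leq 3}(n,K_{2,2t+1}) = \sqrt{\frac{t}{3}}\, n^{3/2} + o(n^{3/2})
\]
for every $t \geq 1$. We give a short proof. The upper bound comes from a
weighted Cauchy--Schwarz inequality, which treats all part sizes at once and
gives a linear error term. The lower bound comes from a graph defined by one
equation, in which common neighbors correspond to roots of a polynomial.
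No Sidon sets, difference sets, quotient groups, or Lagrange multipliers are
needed.
\end{abstract}

\section{Introduction}

A graph is \emph{$F$-free} if none of its subgraphs is a copy of $F$, and
$\textup{ex}(n,F)$ is the largest number of edges that such a graph can have on
$n$ vertices. The counting argument of K\H{o}v\'{a}ri, S\'{o}s, and Tur\'{a}n
\cite{KST} and a construction of F\"{u}redi \cite{F} give
$\textup{ex}(n,K_{2,t+1}) = \frac{\sqrt{t}}{2} n^{3/2} + o(n^{3/2})$.
Tait and Timmons \cite{TT} studied the function $\textup{ex}_{\chi \leq k}(n,F)$,
in which the maximum is taken only over $k$-partite graphs. The parts may have
any sizes.

The purpose of this note is to simplify the proof of their main theorem. We
begin with an explicit form of the upper bound.

\begin{theorem}\label{ub}
For all integers $n,t \geq 1$,
\[
\textup{ex}_{\chi \leq 3}(n,K_{2,2t+1}) \leq \sqrt{\frac{t}{3}}\, n^{3/2} + n.
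\]
\end{theorem}

With $o(n^{3/2})$ in place of $n$, this is a case of \cite[Theorem 1.1]{TT}.
The proof there first sets aside graphs with a sparse pair of parts. It then
reduces to an optimization over three part sizes and three edge densities,
which is solved with Lagrange multipliers. When the parts have equal size, a
short convexity argument is available; see Lv, Lu, and Fang \cite{LLF} and Luo
\cite{L}. We start from the same count of paths of length two as these papers.
Weighting it by the part sizes disposes of unequal parts without any case
analysis or optimization.

The main theorem of \cite{TT} says that the constant is sharp. The construction
for $t=1$ is due to Allen, Keevash, Sudakov, and Verstra\"{e}te \cite{AKSV}.

\begin{theorem}[Tait, Timmons]\label{main}
If $t \geq 1$ is a fixed integer, then as $n \to \infty$,
\[
\textup{ex}_{\chi \leq 3}(n,K_{2,2t+1}) = \sqrt{\frac{t}{3}}\, n^{3/2} + o(n^{3/2}).
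\]
\end{theorem}

For the lower bound, Tait and Timmons take a Bose--Chowla Sidon set, quote an
earlier description of its differences, pass to a quotient group, and join three
copies of the quotient cyclically. Zhang and Ge \cite[Section 4]{ZG} carry out
the quotient argument in an arbitrary abelian group and apply it to known
families of generalized difference sets. The analogous formula for $K_{2,2}$ was
proved in \cite{LLF}, and for $K_{2,2t}$ in \cite{L}. The abstract of a recent
preprint of Tang and Zhao \cite{TZ} states bounds for $K_{s,t}$ with three equal
parts which recover the earlier formulas for $s=2$. Their lower bound uses the
quotient norm graphs of Alon, R\'{o}nyai, and Szab\'{o} \cite{ARS}.

We keep the cyclic arrangement of \cite{TT}, and define the edges by the
equation $y=b(x+a)^t$. We do not claim the graph as new. Its equation is a
variant of those in \cite{ARS,F}, and with $x-a$ in place of $x+a$ it describes
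in coordinates one of the graphs in \cite[Corollary 4.4(3)]{ZG}. The device of
using the image of a polynomial instead of a quotient appears, in additive form,
in work of Taranchuk \cite{T}. What we gain is a direct verification. The
arguments of \cite{TT,ZG} must obtain a set with distinct differences, know that
those differences avoid a subgroup, and count representations of differences and
of sums coset by coset. Here all three steps are replaced by the fact that a
nonzero polynomial of degree $d$ has at most $d$ roots. Beyond elementary facts
about finite fields and congruences, the only result we quote is the Prime
Number Theorem, which is used to pass to all $n$.

Section \ref{section ub} contains the proof of Theorem \ref{ub}, and Section
\ref{section lb} that of Theorem \ref{main}. Section \ref{conclusion} records two
by-products.

\section{Proof of Theorem \ref{ub}}\label{section ub}

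As in \cite{KST,TT}, we count paths of length two whose ends lie in the same
part.

\bigskip

\begin{proof}[Proof of Theorem \ref{ub}]
Suppose $G$ is $K_{2,2t+1}$-free and has parts $A_1,A_2,A_3$ of sizes
$n_1,n_2,n_3$, where $n_1+n_2+n_3=n$. Write $d_i(v)$ for the number of neighbors
of $v$ in $A_i$. Two distinct vertices of $A_i$ have at most $2t$ common
neighbors, so
\begin{equation}\label{paths}
\sum_{v} d_i(v)\bigl(d_i(v)-1\bigr) \leq 2t\, n_i^2 .
\end{equation}
Let $P$ be the set of pairs $(v,i)$ with $d_i(v) \geq 1$. For each such pair
$n_i>0$ and $v \notin A_i$. In particular $|P| \leq 2n$. By the Cauchy--Schwarz
inequality,
\[
2e(G)-2n \leq \sum_{P} \bigl(d_i(v)-1\bigr)
\leq \left( \sum_{P} \frac{(d_i(v)-1)^2}{n_i} \right)^{1/2}
\left( \sum_{P} n_i \right)^{1/2}.
\]
By (\ref{paths}), the first sum on the right is at most $\sum_i 2t\,n_i = 2tn$.
The second is at most $\sum_i n_i(n-n_i) = n^2-\sum_i n_i^2 \leq \frac{2}{3}n^2$.
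Hence $2e(G)-2n \leq 2\sqrt{t/3}\; n^{3/2}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{section lb}

Fix $t \geq 1$ and a prime power $q$ with $q \equiv 1 \pmod{t}$. Since
$\mathbb{F}_q^*$ is cyclic,
\[
T = \{ z^t : z \in \mathbb{F}_q^* \}
\]
is a multiplicative group of order $(q-1)/t$. Let $\Gamma$ be the graph on
$\mathbb{Z}_3 \times \mathbb{F}_q \times T$ whose edges join $(i,a,b)$ to
$(i+1,x,y)$ whenever
\[
y = b(x+a)^t .
\]
The first coordinate splits $\Gamma$ into three independent sets, its parts.
The neighbors of $(i,a,b)$ are exactly the vertices
\begin{equation}\label{nbrs}
\bigl(i+1,\; x,\; b(x+a)^{t}\bigr)
\quad \mbox{and} \quad
\bigl(i-1,\; x,\; b(x+a)^{-t}\bigr),
\qquad x \in \mathbb{F}_q \setminus \{-a\}.
\end{equation}
Thus $\Gamma$ has $3q(q-1)/t$ vertices, each of degree $2(q-1)$, and so it has
$3q(q-1)^2/t$ edges.

\begin{lemma}\label{free}
Any two distinct vertices of $\Gamma$ have at most $2t$ common neighbors.
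\end{lemma}

\begin{proof}
Let the vertices be $(i,a,b)$ and $(j,c,d)$. By (\ref{nbrs}), a common neighbor
in a given part is determined by its middle coordinate $x$, so we count the
possible values of $x$.

Suppose $j=i$. By (\ref{nbrs}), a common neighbor in part $i+1$ or in part $i-1$
satisfies, respectively,
\[
b(x+a)^t = d(x+c)^t
\qquad \mbox{or} \qquad
d(x+a)^t = b(x+c)^t .
\]
In each equation the two sides are different polynomials in $x$. Otherwise their
leading coefficients would give $b=d$ and their roots would give $a=c$. Each
equation therefore has at most $t$ solutions, for a total of at most $2t$.

Suppose $j \neq i$. Exchanging the vertices if necessary, we may assume that
$j=i+2$. A common neighbor then lies in part $i+1=j-1$, and (\ref{nbrs}) gives
\[
b(x+a)^t(x+c)^t = d .
\]
This equation has degree $2t$, so it has at most $2t$ solutions.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \ref{main}]
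In view of Theorem \ref{ub}, only the lower bound remains. The Prime Number
Theorem implies that the largest prime not exceeding $z$ is $(1-o(1))z$ as
$z \to \infty$. Let $r=\varphi(t)$, where $\varphi$ is Euler's function, let $p$
be the largest prime not exceeding $(tn/3)^{1/(2r)}$, and put $q=p^r$. For large
$n$ we have $p>t$, so $q \equiv 1 \pmod{t}$ by Euler's theorem. Also
\[
(1-o(1))\sqrt{tn/3} \leq q \leq \sqrt{tn/3}.
\]
Hence $\Gamma$ has at most $n$ vertices, and we add isolated vertices until it
has exactly $n$. The resulting graph is 3-partite, is $K_{2,2t+1}$-free by Lemma
\ref{free}, and has
\[
\frac{3q(q-1)^2}{t} = (1-o(1)) \sqrt{\frac{t}{3}}\, n^{3/2}
\]
edges.
\end{proof}

\section{Concluding Remarks}\label{conclusion}

When $n=3q(q-1)/t$ for a prime power $q \equiv 1 \pmod{t}$, the error term in
Theorem \ref{main} is at most linear. Indeed, $\Gamma$ has $n(q-1)$ edges and
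$\sqrt{tn/3}=\sqrt{q(q-1)} \leq q-\frac12$, so
\[
-\frac{n}{2} \leq \textup{ex}_{\chi \leq 3}(n,K_{2,2t+1})
- \sqrt{\frac{t}{3}}\, n^{3/2} \leq n .
\]

The argument of Section \ref{section ub} also applies to a $K_{2,t}$-free graph
with $k$ parts, for any $k,t \geq 2$. The factor $2t$ in (\ref{paths}) becomes
$t-1$, while $|P| \leq (k-1)n$ and $\sum_i n_i(n-n_i) \leq (1-\frac1k)n^2$. It
follows that
\[
\textup{ex}_{\chi \leq k}(n,K_{2,t}) \leq
\left(1-\frac1k\right)^{1/2} \frac{\sqrt{t-1}}{2}\, n^{3/2} + \frac{k-1}{2}\, n .
\]
This is the $K_{2,t}$ bound of \cite[Theorem 1.4]{TT}, which was obtained there,
with error $o(n^{3/2})$, from the sparse regularity method of \cite{AKSV}.

\end{document}
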